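\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\def\E{\mathbb{E}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\lam{\lambda}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title[Independent sets of a given size: a short proof]
{Independent sets of a given size in the hypercube: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jenssen, Perkins and Potukuchi found the asymptotic number of independent
sets of size $\lfloor\beta2^{d-1}\rfloor$ in the hypercube $Q_d$ for every
fixed $\beta\in(0,1)$. Their proof builds on Sapozhenko's container lemma
and the cluster expansion. We give a short proof that assumes neither.
A convexity inequality replaces the second approximation step of the
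container method, only defects of bounded size have to be expanded, and
Lagrange inversion gives a closed formula for the coefficients.
\end{abstract}

\maketitle

\section{Introduction}

The hypercube $Q_d$ is the graph on $\{0,1\}^d$ whose edges are the pairs
at Hamming distance one. It is $d$-regular and bipartite. Its two sides,
the sets $\cE$ and $\cO$ of vectors of even and of odd weight, each have
$N:=2^{d-1}$ elements. We write $i_m(Q_d)$ for the number of independent
sets of size $m$, and $Z(\lam)=\sum_m i_m(Q_d)\lam^m$ for the partition
function of the hard-core model at fugacity $\lam$.

A typical independent set lies on one side of the cube apart from a sparse
set of `defects'. Korshunov and Sapozhenko~\cite{KS} proved that
$Z(1)\sim2\sqrt e\,2^N$, where the factor $\sqrt e$ is due to the defects,
and Sapozhenko~\cite{Sap} gave a second proof using graph containers.
Galvin~\cite{Gal11} extended this to $\lam>\sqrt2-1$, and Jenssen and
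Perkins~\cite{JP} to every fixed $\lam>0$.

\begin{theorem}[Jenssen and Perkins]\label{thmZ}
There are polynomials $R_j(d,\lam)$ such that, if $t\ge1$ and
$\lam>2^{1/t}-1$ are fixed and $d\to\infty$, then
\[
Z(\lam)=(2+o(1))(1+\lam)^N
\exp\Bigg[N\sum_{j=1}^{t-1}R_j(d,\lam)(1+\lam)^{-jd}\Bigg].
\]
\end{theorem}

The asymptotics of $i_{\lfloor\beta N\rfloor}(Q_d)$ were obtained by
Galvin~\cite{Gal12} for $\beta>1-1/\sqrt2$, and by Jenssen, Perkins and
Potukuchi~\cite{JPP} in general. Our purpose is to give a simpler proof of
their theorem.

\begin{theorem}[Jenssen, Perkins and Potukuchi]\label{thmMain}
There are rational functions $P_j(d,\beta)$, $j\ge1$, such that, if
$t\ge1$ and $\beta\in(1-2^{-1/t},1)$ are fixed and $d\to\infty$, then
\[
i_{\lfloor\beta N\rfloor}(Q_d)=(2+o(1))\binom N{\lfloor\beta N\rfloor}
\exp\Bigg[N\sum_{j=1}^{t-1}P_j(d,\beta)(1-\beta)^{jd}\Bigg].
\]
The function $P_j$ is computable in time $e^{O(j\log j)}$.
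\end{theorem}

In~\cite{JPP} the $P_j$ are produced by a recursive procedure. Our proof
gives a formula for them. Let $N(A)$ be the neighborhood of a set $A$, and
put $\omega(A)=d|A|-|N(A)|$. Define $L_j$ by the identity of formal power
series in $u$
\begin{equation}\label{eqL}
\log\sum_{A\subseteq\cE}u^{|A|}v^{\omega(A)}=N\sum_{j\ge1}L_j(d,v)\,u^j,
\end{equation}
and let
$f_j(\beta)=L_j\big(d,\frac1{1-\beta}\big)\beta^j(1-\beta)^{j(d-1)}$.
We show that Theorem~\ref{thmMain} holds with
\begin{equation}\label{eqP}
P_j\cdot(1-\beta)^{jd}=f_j-\sum_{n=2}^{j}\frac{(-1)^n}{n!}
\sum_{\substack{j_1+\dots+j_n=j\\ j_1,\dots,j_n\ge1}}
\frac{\partial^{n-2}}{\partial\beta^{n-2}}
\Big[\big(\beta(1-\beta)\big)^{n-1}f_{j_1}'\cdots f_{j_n}'\Big].
\end{equation}
The only outside tools are Stirling's formula, Chebyshev's inequality,
Cauchy's estimates and Lagrange's inversion theorem. In particular
Theorem~\ref{thmZ} is not assumed, and it is reproved along the way.

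\subsection{Methods: sampling, convexity, and Lagrange inversion}

The proof in~\cite{JPP} has three layers, and we shorten each of them.

The first is Galvin's weighted form~\cite{Gal11} of Sapozhenko's container
lemma, which bounds the total weight of large defects (see~\cite{Gal19,Park}
for expositions). There the neighborhood of a defect is first approximated
by random sampling and a covering lemma. A two-stage algorithm then refines
this to a so-called $\psi$-approximation, from which the defect is
reconstructed in one of two ways. Recent versions of the lemma, which apply
to much more general graphs, keep both
approximations~\cite{JMP,JPS,Ash}. We keep Sapozhenko's random sample, in a
crude form similar to that of~\cite{JPPalg}, and his division into two
cases. We dispense with the $\psi$-approximation: Lemma~\ref{lemConvex}
sums over all defects consistent with a sample in one step. This is the
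main new ingredient. For other estimates of such sums, by entropy,
see~\cite{KrSp,Park}.

The second layer is the cluster expansion of~\cite{JP}, which requires
checking the Koteck\'y--Preiss condition~\cite{KP} for polymers of all
sizes. We use the same polymers and weights, but discard all polymers above
a constant size by a Peierls argument. For those that remain, a short
induction in the manner of Dobrushin~\cite{Dob} (see also~\cite{SS})
suffices. To see that the coefficients are polynomials in $d$ we group sets
by the coordinates they use, as in~\cite{JP}.

The third layer passes from a given fugacity to a given size. We
follow~\cite{JPP} in tuning the fugacity and conditioning on the defects,
which leaves a binomial random variable. A variance identity takes the
place of the central limit theorem and large deviation bound used there.
Lagrange inversion, the classical way to turn fugacity expansions into
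density expansions, then gives~\eqref{eqP} without solving for the fugacity
term by term.

As in Theorem~\ref{thmMain}, $\beta$ is fixed throughout. We do not treat
$\beta\to0$, or the separate results of~\cite{JPP} on the numbers of
defects of each type.

Section~\ref{secPoly} contains the first two layers.
Section~\ref{secSize} contains the third and completes the proof.

\section{The polymer model}\label{secPoly}

Fix $t$ and $\beta$ as in Theorem~\ref{thmMain}, and fix an integer
$k\ge t$ with $(1-\beta)^k\le1/16$. Implicit constants may depend on
$\beta,t,k$, and $d$ is sufficiently large. Let $p$ be any real number with
$|p-\beta|\le1/d$, and put
\[
q=1-p,\qquad \lam=p/q,\qquad w(A)=\lam^{|A|}q^{|N(A)|}.
\]
Note that $1+\lam=1/q$. All estimates in this section are uniform in $p$.

A set $A\subseteq\cE$ is \emph{$r$-linked} if it becomes connected when
vertices at distance at most $r$ are joined. Its \emph{components} are its
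maximal $2$-linked subsets. These have disjoint neighborhoods, so $\omega$
is additive over components. The \emph{closure} of $A$ is
$[A]=\{x\in\cE:N(x)\subseteq N(A)\}$. We have $N([A])=N(A)$, and so
$|A|\le|[A]|\le|N(A)|$ by regularity. A \emph{polymer} is a nonempty
$2$-linked set $S$ with $|[S]|\le N/2$. We call $A$ \emph{tame} if all its
components have size at most $k$. A tame set has at most $N/d$ components,
and hence at most $kN/d$ vertices. The same definitions apply to subsets
of~$\cO$.

We need three standard facts. The proof of (c) is that of Christofides,
Ellis and Keevash~\cite{CEK}.

\begin{lemma}\label{lemBasic}
Let $x\in\cE$ and $A\subseteq\cE$.
\begin{enumerate}
\item[(a)] For even $r$ and real $s\ge1$, at most $d^{2r(s-1)}$ $r$-linked
subsets of $\cE$ of size at most $s$ contain $x$.
\item[(b)] We have $0\le\omega(A)\le|A|(|A|-1)$. If $|N(A)|<d^2/4$, then
$|N(A)|\ge d|A|/2$.
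\item[(c)] If $|[A]|\le N/2$, then $|N(A)|-|[A]|\ge|N(A)|/(3\sqrt d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Going around a spanning tree shows that such a set consists of the
positions at times $0,r,2r,\dots$ of some walk in $Q_d$ of length
$2r(\lfloor s\rfloor-1)$ starting at $x$.

(b) Two vertices have at most two common neighbors, so any $s$ vertices
have at least $sd-s(s-1)$ neighbors. This is at least $d^2/4$ for
$s=\lceil d/2\rceil$, and at least $sd/2$ for smaller $s$.

(c) We claim that if $X\subseteq\{0,1\}^n$ has density $\alpha$, then its
outer vertex boundary has density $\sigma\ge\alpha(1-\alpha)/\sqrt n$. Let
$X$ have densities $\alpha\pm\delta$ in two opposite facets, where
$\delta\ge0$. The edges between the facets give $\sigma\ge\delta$. So we are
done if $\delta\ge\alpha(1-\alpha)/\sqrt n$, as is always the case for
$n=1$. Otherwise $\delta^2\le\alpha(1-\alpha)/(4n)$, and induction in the
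two facets gives
\[
\sigma\ge\frac{\alpha(1-\alpha)-\delta^2}{\sqrt{n-1}}
\ge\frac{1-1/(4n)}{\sqrt{n-1}}\,\alpha(1-\alpha)
\ge\frac{\alpha(1-\alpha)}{\sqrt n}.
\]
Deleting the last coordinate identifies both $\cE$ and $\cO$ with
$\{0,1\}^{d-1}$, and identifies $N(X)$ with the union of $X$ and its
boundary. Taking $X=[A]$ we get $|N(A)|\ge(1+\frac1{2\sqrt d})|[A]|$, which
implies (c).
\end{proof}

\subsection{Large polymers}

Put $\Delta=d^{9/10}$ and $z=q^{1/(2\Delta)}$, and write $e(X,Y)$ for the
number of edges between $X$ and $Y$. For $F\subseteq\cO$, the sum of
$\lam^{|S|}$ over the sets $S$ with $N(S)\subseteq F$ is at most
$(1+\lam)^{|F|}$. The next lemma says that this bound survives if edges may
leave $F$ at a price of $z$ each, even though $z\to1$.

\begin{lemma}\label{lemConvex}
For every $F\subseteq\cO$,
\[
\sum_{S\subseteq N(F)}\lam^{|S|}z^{e(S,\cO\setminus F)}\le(1+\lam)^{|F|}.
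\]
\end{lemma}

\begin{proof}
For $1\le i\le d$ we have $\log(1+\lam z^{d-i})\le\frac id\log(1+\lam)$.
Indeed, the left side is convex in $i$, there is equality at $i=d$, and the
inequality holds at $i=1$ because $z^{d-1}=e^{-\Omega(d^{1/10})}$. The sum
in the lemma is therefore
\[
\prod_{x\in N(F)}\big(1+\lam z^{d-|N(x)\cap F|}\big)
\le\prod_{x\in N(F)}(1+\lam)^{|N(x)\cap F|/d}=(1+\lam)^{|F|}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemLarge}
The sum of $w(S)$ over all polymers $S\subseteq\cE$ with $|S|>k$ is
$o(1/N)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemBasic}(a) and (b), the polymers with $|N(S)|<d^2/4$
contribute at most $N\sum_{s>k}(d^4\lam q^{d/2})^s$. This is $o(1/N)$ by
the choice of $k$.

Now fix $g\ge d^2/4$ and consider the polymers $S$ with $|N(S)|=g$. For
each of them we choose $T\subseteq S$ with $|T|\le2gd^{-4/5}$ such that
$F=N(T)$ has two properties:
\begin{enumerate}
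\item[(i)] every vertex of $N(S)\setminus F$ has fewer than $\Delta$
neighbors in $S$;
\item[(ii)] $S\subseteq N(F)$.
\end{enumerate}
To find $T$, sample the vertices of $S$ independently with probability
$d^{-4/5}$. A given vertex of $N(S)$ violates (i) with probability at most
$e^{-d^{1/10}}$, and if it does we add one of its neighbors in $S$. Then
add a maximal set of vertices of $S$ with pairwise disjoint neighborhoods,
which ensures (ii). The expected size of the result is at most
$g(d^{-4/5}+e^{-d^{1/10}}+d^{-1})\le2gd^{-4/5}$, so a suitable $T$ exists.

Since $S$ is $2$-linked and each of its vertices is within distance $2$ of
$T$, every set $T'$ with $T\subseteq T'\subseteq S$ is $6$-linked. By
Lemma~\ref{lemBasic}(a), there are at most $Nd^{12s}$ nonempty $6$-linked
subsets of $\cE$ of size at most $s$. Let $h=|N(S)\setminus F|$ and
$\gamma=gd^{-2/3}$.

\emph{Case 1: $h\ge\gamma$.} By (i) we have
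$e(S,\cO\setminus F)\le\Delta h$, so
$q^{h/2}\le z^{e(S,\cO\setminus F)}$ and
\[
w(S)=\lam^{|S|}q^{|F|+h}
\le q^{\gamma/2}\cdot q^{|F|}\lam^{|S|}z^{e(S,\cO\setminus F)}.
\]
By (ii) and Lemma~\ref{lemConvex}, the polymers in this case with a given
$T$ have total weight at most $q^{\gamma/2}$. Summing over $T$ gives at most
\[
Nd^{24gd^{-4/5}}q^{\gamma/2}\le Ne^{-\Omega(\gamma)}.
\]

\emph{Case 2: $h<\gamma$.} For each vertex of $N(S)\setminus F$, add to $T$
one of its neighbors in $S$. We obtain a set $T'$ with $|T'|\le2\gamma$ and
$N(T')=N(S)$, so that $S\subseteq[S]=[T']$. By Lemma~\ref{lemBasic}(c), the
polymers with a given $T'$ have total weight at most
$(1+\lam)^{|[T']|}q^g\le q^{g/(3\sqrt d)}$. Summing over $T'$ gives at most
\[
Nd^{24\gamma}q^{g/(3\sqrt d)}\le Ne^{-\Omega(\gamma)}.
\]

There are at most $N$ values of $g$, and $\gamma\ge d^{4/3}/4$ for each of
them. So the two cases contribute at most
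$N^2e^{-\Omega(d^{4/3})}=o(1/N)$ in all.
\end{proof}

Give each independent set $I$ the mass $\lam^{|I|}$. The sets for which
$I\cap\cE$ is tame have total mass
\[
Z_\cE=(1+\lam)^N\,\Xi,\qquad\text{where}\quad
\Xi=\sum_{A\subseteq\cE\text{ tame}}w(A).
\]
Let $i_m(\cE)$ be the number of these sets that have size $m$.

\begin{cor}\label{corTame}
We have $\sum_m\lam^m\,|i_m(Q_d)-2i_m(\cE)|=o(Z_\cE/N)$.
\end{cor}

\begin{proof}
By the symmetry between $\cE$ and $\cO$, it suffices to bound the mass of
the sets $I$ for which $A=I\cap\cE$ and $B=I\cap\cO$ are both tame or both
not tame. Sets of the first kind have $o(N)$ vertices, so their total mass
is $e^{o(N)}$, whereas $Z_\cE\ge(1+\lam)^N$.

Suppose that neither $A$ nor $B$ is tame. Since $[A]$ is disjoint from
$N(B)$, we have $|[A]|+|[B]|\le N$. At the cost of a factor $2$ we may
assume that $|[A]|\le N/2$. Then some component $S$ of $A$ is a polymer
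with $|S|>k$. For fixed $S$, the sets $(I\setminus S)\cup U$ with
$U\subseteq N(S)$ are independent, and they are distinct for distinct pairs
$(I,U)$. So the sets $I$ with this component have total mass at most
$w(S)Z(\lam)$. By Lemma~\ref{lemLarge}, sets of the second kind have total
mass $o(Z(\lam)/N)$. It follows that $Z(\lam)\le(2+o(1))Z_\cE$, and the
proof is complete.
\end{proof}

\subsection{Small polymers}

Let $\eta=d^6(1-\beta)^d$, and let $\mathbf A$ be a random tame subset of
$\cE$ with $\mathbb P(\mathbf A=A)=w(A)/\Xi$.

\begin{lemma}\label{lemAnalytic}
We have $\Xi=e^{Nf(p)}$ with $f=\sum_{j\ge1}\tilde f_j$, where on the disc
$|\zeta-\beta|\le2/d$ each $\tilde f_j(\zeta)$ is analytic, is real for
real $\zeta$, and has modulus at most $\eta^j$. Moreover $\tilde f_j=f_j$
for $j\le k$, and $\E|\mathbf A|=O(\eta N)$.
\end{lemma}

\begin{proof}
Let $u,v$ be complex, with $|u|\le d^{-5}$ and $|v|\le2/(1-\beta)$. For
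$X\subseteq\cE$ let $\Xi_X$ be the sum of $u^{|A|}v^{\omega(A)}$ over tame
$A\subseteq X$, so that $\Xi_\emptyset=1$. We prove by induction on $|X|$
that $\Xi_X\ne0$ and
\begin{equation}\label{eqRatio}
\big|\Xi_X/\Xi_{X\setminus\{x\}}-1\big|\le d^{-2}\qquad\text{for all }x\in X.
\end{equation}
Splitting off the component that contains $x$ gives
\[
\frac{\Xi_X}{\Xi_{X\setminus\{x\}}}-1
=\sum_Su^{|S|}v^{\omega(S)}\,
\frac{\Xi_{X\setminus N(N(S))}}{\Xi_{X\setminus\{x\}}},
\]
where $S$ ranges over $2$-linked subsets of $X$ with $x\in S$ and
$|S|\le k$. Since $|N(N(S))|\le kd^2$, the induction hypothesis bounds the
modulus of the last ratio by $(1-d^{-2})^{-kd^2}\le4^k$. Also
$|v|^{\omega(S)}=O(1)$ by Lemma~\ref{lemBasic}(b). By
Lemma~\ref{lemBasic}(a) the sum is
$O(\sum_{s\ge1}d^{4(s-1)-5s})=O(d^{-5})$, uniformly in $X$. This completes
the induction.

Now $\Xi_\cE$ is a product of $N$ ratios as in~\eqref{eqRatio}. Adding their
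principal logarithms shows that $\log\Xi_\cE$ is analytic in $u$ and has
modulus at most $N$. By Cauchy's estimates,
\[
\log\Xi_\cE=N\sum_{j\ge1}\tilde L_j(v)u^j,\qquad|\tilde L_j(v)|\le d^{5j}.
\]
The $\tilde L_j$ are real polynomials. They agree with the $L_j$
of~\eqref{eqL} for $j\le k$, because all sets of size at most $k$ are tame.

Substitute $u=\zeta(1-\zeta)^{d-1}$ and $v=1/(1-\zeta)$, and let
$\tilde f_j(\zeta)=\tilde L_j(v)u^j$. On the given disc
$|u|=O((1-\beta)^d)$, so $|\tilde f_j|\le\eta^j$. At $\zeta=p$ we have
$u^{|A|}v^{\omega(A)}=w(A)$. Hence $\Xi=e^{Nf(p)}$ and
$\E|\mathbf A|=u\,\partial_u\log\Xi_\cE=N\sum_jj\tilde f_j(p)=O(\eta N)$.
\end{proof}

By Cauchy's estimates again, on the smaller disc $|\zeta-\beta|\le1/d$ we
have
\begin{equation}\label{eqDeriv}
|\tilde f_j'|\le d\eta^j,\qquad|f'|\le2d\eta,\qquad|f''|\le4d^2\eta.
\end{equation}

\begin{lemma}\label{lemCompute}
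Each $L_j(d,v)$ is a polynomial in $d$ and $v$ with rational coefficients,
computable in time $e^{O(j\log j)}$.
\end{lemma}

\begin{proof}
On the left of~\eqref{eqL}, replace $u^{|A|}$ by $\prod_{x\in A}u_x$. Let
$c_j(X)\in\mathbb Q[v]$ be the sum of the coefficients of the monomials of
degree $j$ in which exactly the variables $u_x$, $x\in X$, appear. To
compute $c_j(X)$ we may set the other variables to zero, and then the sum
inside the logarithm factors over the components of $X$. So $c_j(X)=0$
unless $X$ is $2$-linked and $|X|\le j$. By translation invariance,
$L_j=\sum_{X\ni0}c_j(X)/|X|$.

Say that $X$ \emph{uses} a coordinate if some member of $X$ is nonzero
there. A $2$-linked set $X\ni0$ with $|X|\le j$ uses at most $2j-2$
coordinates, and a common neighbor of two of its members uses no others.
Thus for $A\subseteq X$ the number
$\omega(A)=\sum_{y\in N(A)}(|N(y)\cap A|-1)$ does not depend on $d$, and
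neither does $c_j(X)$. Permuting coordinates, we obtain
\[
L_j=\sum_{\ell=0}^{2j-2}\binom d\ell\sum_X\frac{c_j(X)}{|X|},
\]
where the inner sum is over the sets $X$ as above that use exactly the first
$\ell$ coordinates. These can be listed from the at most $(2j)^{4j}$ walks
in $Q_{2j}$ given by the proof of Lemma~\ref{lemBasic}(a). Each $c_j(X)$ is
found in time $e^{O(j)}$ by expanding the logarithm to degree $j$ in at most
$j$ variables.
\end{proof}

Taking $p=\beta$, Corollary~\ref{corTame} and Lemmas~\ref{lemAnalytic}
and~\ref{lemCompute} already prove Theorem~\ref{thmZ}, with
$R_j=\lam^jL_j(d,1+\lam)$, since $N\eta^t=o(1)$.

\section{Independent sets of a given size}\label{secSize}

Let $m=\lfloor\beta N\rfloor$. For $|\zeta-\beta|<2/d$ put
\[
\varphi(\zeta)=-\zeta(1-\zeta)f'(\zeta),\qquad
\Phi(\zeta)=f(\zeta)+\beta\log\frac\beta\zeta
+(1-\beta)\log\frac{1-\beta}{1-\zeta}.
\]
Two lemmas remain. The first counts independent sets of size $m$ in terms
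of a solution of $p=\beta+\varphi(p)$. The second shows that a solution
exists and evaluates $\Phi$ there.

\begin{lemma}\label{lemLocal}
If $p$ is real, $|p-\beta|\le1/d$ and $p=\beta+\varphi(p)+o(N^{-1/2})$, then
\[
i_m(Q_d)=\frac{2+o(1)}{\sqrt{2\pi N\beta(1-\beta)}}\cdot\frac{Z_\cE}{\lam^m}.
\]
\end{lemma}

\begin{lemma}\label{lemLagrange}
The equation $p=\beta+\varphi(p)$ has a real solution with $|p-\beta|<1/d$.
For this solution, and with $P_j$ defined by~\eqref{eqP},
\[
\Phi(p)=\sum_{j=1}^{t-1}P_j(d,\beta)(1-\beta)^{jd}+o(1/N).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemLocal}]
Summing over the even part of the independent set gives
\[
\frac{\lam^mi_m(\cE)}{Z_\cE}=\E\,b(\mathbf A),\qquad\text{where}\quad
b(A)=\mathbb P\big[\mathrm{Bin}(N-|N(A)|,p)=m-|A|\big].
\]
By Corollary~\ref{corTame} it is enough to show that
$\sqrt{2\pi N\beta(1-\beta)}\,b(\mathbf A)$ is uniformly bounded and tends
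to $1$ in probability. Recall from Stirling's formula that
$\mathbb P[\mathrm{Bin}(n,p)=s]$ is always $O(n^{-1/2})$, and is asymptotic
to $(2\pi npq)^{-1/2}$ when $s-np=o(\sqrt n)$.

If $A$ is tame and $b(A)\neq0$, then $N-|N(A)|\ge m-|A|\ge m/2$. This gives
the uniform bound.

For the convergence, let $W(A)=|A|-p|N(A)|$ and $W=W(\mathbf A)$. Since
$w(A)=p^{|A|}q^{|N(A)|-|A|}$, we have $pq\,\partial_pw(A)=W(A)w(A)$.
Differentiating $\log\Xi=Nf(p)$ twice therefore gives
\[
\E W=-N\varphi(p),\qquad
\var W=pq\big(\E|N(\mathbf A)|-N\varphi'(p)\big).
\]
Here $\E|N(\mathbf A)|\le d\,\E|\mathbf A|=o(N)$ by
Lemma~\ref{lemAnalytic}, and $\varphi'(p)=o(1)$ by~\eqref{eqDeriv}. So
$\var W=o(N)$, and the number of trials in $b(\mathbf A)$ is $(1-o(1))N$ in
probability. By the hypothesis on $p$, the target value minus the binomial
mean is
\[
m-|\mathbf A|-p\big(N-|N(\mathbf A)|\big)=m-pN-W=\E W-W+o(\sqrt N).
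\]
By Chebyshev's inequality this is $o(\sqrt N)$ in probability, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemLagrange}]
Lagrange's theorem~\cite[\S7.32]{WW} says the following. Suppose that
$\varphi$ and $\Phi$ are analytic on a closed disc with center $\beta$, and
that $|\varphi(\zeta)|<|\zeta-\beta|$ on its boundary. Then
$\zeta=\beta+\varphi(\zeta)$ has exactly one solution $p$ inside the disc,
and
\begin{equation}\label{eqLagrange}
\Phi(p)=\Phi(\beta)+\sum_{n\ge1}\frac1{n!}\,(\Phi'\varphi^n)^{(n-1)}(\beta).
\end{equation}
By~\eqref{eqDeriv} this applies to the disc of radius $1/d$. The conjugate
of $p$ is also a solution, so $p$ is real.

Let $G_n=\varphi^n/(\zeta(1-\zeta))$. Put $a_1=0$ and
$a_n=G_n^{(n-2)}(\beta)$ for $n\ge2$. Since
$\Phi'=(\zeta-\beta-\varphi)/(\zeta(1-\zeta))$, we have
$\Phi'\varphi^n=(\zeta-\beta)G_n-G_{n+1}$. So the $n$th term of the sum
in~\eqref{eqLagrange} is $((n-1)a_n-a_{n+1})/n!$. Cauchy's estimates
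and~\eqref{eqDeriv} give $|a_n|\le(n-2)!\,(2d^2\eta)^n$ for $n\ge2$, which
allows us to rearrange:
\[
\Phi(p)=f(\beta)-\sum_{n\ge2}\frac{a_n}{n!}
=f(\beta)-\sum_{n\ge2}\frac{(-1)^n}{n!}
\Big[\big(\zeta(1-\zeta)\big)^{n-1}(f')^n\Big]^{(n-2)}(\beta).
\]
Insert $f=\sum_j\tilde f_j$ and multiply out. For each $j$ we get one term
for each of the $2^{j-1}$ compositions $j=j_1+\dots+j_n$, the term with
$n=1$ being $\tilde f_j(\beta)$. By the same estimates each such term has
modulus at most $(d^2\eta)^j$. Hence the terms with $j\ge t$ contribute
$O((d^2\eta)^t)$, which is $o(1/N)$ because $(1-\beta)^t<1/2$. For $j<t$ we
may replace each $\tilde f_i$ by $f_i$, as $t\le k$, and the terms add up to
the right side of~\eqref{eqP}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmMain}}

Take $p$ from Lemma~\ref{lemLagrange}. We have
$Z_\cE/\lam^m=p^{-m}q^{m-N}e^{Nf(p)}$, and Stirling's formula gives
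$\binom Nm\beta^m(1-\beta)^{N-m}\sim(2\pi N\beta(1-\beta))^{-1/2}$. So by
Lemma~\ref{lemLocal},
\[
i_m(Q_d)\sim2\binom Nm\Big(\frac\beta p\Big)^m
\Big(\frac{1-\beta}{1-p}\Big)^{N-m}e^{Nf(p)}
\sim2\binom Nm e^{N\Phi(p)},
\]
where the last step uses $|m-\beta N|<1$ and $p\to\beta$.
Lemma~\ref{lemLagrange} now yields the asymptotic formula.

Let $\mathcal R=\mathbb Q[d,\beta,(1-\beta)^{-1}]$. By
Lemma~\ref{lemCompute}, $f_i$ lies in $(1-\beta)^{id}\mathcal R$, and each
of these sets is closed under differentiation in $\beta$.
Thus~\eqref{eqP} defines a rational function $P_j\in\mathcal R$ that does
not depend on $t$. Once $L_1,\dots,L_j$ are known, each of the $2^{j-1}$
terms of~\eqref{eqP} takes $O(j)$ multiplications and differentiations of
expressions of degree $O(j^2)$. So $P_j$ is computable in time
$e^{O(j\log j)}$. \qed

\subsection{The first two coefficients}

A pair of even vertices has $\omega=2$ if it is one of the
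$\frac N2\binom d2$ pairs at distance two, and $\omega=0$ otherwise. Hence
$L_1=1$ and $L_2=\frac12\binom d2(v^2-1)-\frac12$. So
$f_1=\beta(1-\beta)^{d-1}$ and $P_1=\beta/(1-\beta)$. For $j=2$ the right
side of~\eqref{eqP} is $f_2-\frac12\beta(1-\beta)(f_1')^2$, which gives
\[
P_2=\frac{d(d-1)(2-\beta)\beta^3}{4(1-\beta)^4}
-\frac{\beta^2}{2(1-\beta)^2}-\frac{\beta(1-d\beta)^2}{2(1-\beta)^3}.
\]
Both values agree with those found in~\cite{JPP}.

\subsection{The fugacity}

The count is also stated in~\cite[Theorem 6]{JPP} in terms of an explicit
fugacity, and that form follows as well. Apply~\eqref{eqLagrange} with
$\zeta/(1-\zeta)$ in place of $\Phi$, and group the terms by $j$ as before.
The terms with $j\ge t/2$ contribute $o(N^{-1/2})$. So
$p/(1-p)=\lam_\beta+o(N^{-1/2})$, where
\[
\lam_\beta=\frac\beta{1-\beta}+\sum_{1\le j<t/2}B_j(d,\beta)(1-\beta)^{jd}
\]
and $B_j\in\mathcal R$ is computable in time $e^{O(j\log j)}$. Since
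$\varphi'=o(1)$, Lemma~\ref{lemLocal} also applies at fugacity
$\lam_\beta$. Together with Corollary~\ref{corTame} it gives
\[
i_m(Q_d)\sim
\frac{Z(\lam_\beta)}{\lam_\beta^{m}\sqrt{2\pi N\beta(1-\beta)}}.
\]
By Corollary~\ref{corTame} again, the mean size of an independent set in
the hard-core model at this fugacity is
$\frac{\lam_\beta}{1+\lam_\beta}N+\E W+o(1)=m+o(\sqrt N)$.

\end{document}
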